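# Long busy periods in heavy traffic: the exact range of the big-jump principle and its critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an M/G/1 queue with load $\rho\uparrow1$. For regularly varying service times of index $\alpha>2$, $\alpha\ne3$, Kamphorst and Zwart showed that the events "the busy period lasts longer than $t$" and "its maximum exceeds $(1-\rho)t$" are asymptotically equal when $t\ge(1-\rho)^{-2}|\log(1-\rho)|^{k}$, $k>2$. We find the necessary and sufficient condition on $t$, for every $\alpha>1$ and also for lognormal and heavy Weibull tails. For $\alpha>2$ we locate the critical window. In it the big jump coexists with a diffusive mechanism, and its probability follows a logistic curve. We also prove Wachtel's 2009 conjecture on ladder epochs of random walks with small drift.

## 1. Previous results

Let the service time $B>0$ have tail $\bar F$ and mean $b$. Put $\lambda=\rho/b$, $\varepsilon=1-\rho$ and $\Lambda=\log(1/\varepsilon)$. When $\mathbb EB^2<\infty$, put $\sigma^2=\mathbb EB^2/b$. Let $X_s=\sum_{i=1}^{N_s}B_i-s$, where $N$ is a Poisson process of rate $\lambda$ and $B_0,B_1,\dots$ are independent copies of $B$.

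The busy period is the path $B_0+X$ up to its first zero $\tau$. Its maximum is $M_\tau$, and its largest jump (including $B_0$) is $B_\tau$.

The main theorem of Kamphorst and Zwart [KZ, Theorem 3.5] assumes that $\bar F$ is regularly varying with index $-\alpha$, where $\alpha>2$ and $\alpha\neq3$. It states that, as $\rho\uparrow1$,

$$\mathbb P(\tau>t\mid M_\tau>\varepsilon t)\to1, \tag{1.1}$$

$$\mathbb P(M_\tau>\varepsilon t\mid\tau>t)\to1, \tag{1.2}$$

uniformly in $t\ge\varepsilon^{-2}\Lambda^{k}$, for any $k>2$. With their Theorem 3.2 this gives

$$\mathbb P(\tau>t)\sim\mathbb P(M_\tau>\varepsilon t)\sim\bar F(\varepsilon t)/\varepsilon. \tag{1.3}$$

For the tail of $\tau$ alone, the strongest results I know are those of Wachtel [Wa, Theorems 4–6], for random walks with drift $-a\to0$.

- For $1<\alpha<2$, he proves the big-jump approximation throughout the large deviation range.
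- For $\alpha>2$, he proves a Gaussian approximation below, and the big-jump approximation above, a critical multiple of $a^{-2}\log(1/a)$.
- He leaves the critical region open and conjectures a two-term formula that covers it.

These results do not address (1.1) or (1.2).

The range $t\asymp\varepsilon^{-2}$ is classical [AW]. Results for fixed drift are in [Zw, JM, DS] and, in local form, in [WX]. Uniform asymptotics for the all-time supremum are in [OBG, BL, DK]. For sums of i.i.d. variables, the coexistence of Gaussian and big-jump behaviour is studied in [BBY].

**What is new here:**

- necessary and sufficient conditions for (1.1)–(1.2);
- the tail of $\tau$, and the joint conditional law of $(\tau,M_\tau,B_\tau)$, through the critical window;
- the threshold for the boundary index $\alpha=2$, and for lognormal and Weibull tails;
- a proof of Wachtel's conjecture.

## 2. Results

We assume that $F$ belongs to one of two classes.

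**(R)** $\bar F$ is regularly varying with index $-\alpha$, where $\alpha>1$.

**(W)** $\bar F\sim e^{-g}$, where $g$ is continuously differentiable, $q=g'$ is regularly varying with index $\beta-1$, $0\le\beta<1/2$, and $xq(x)\to\infty$.

Class (W) contains the lognormal laws and the Weibull laws of shape $\beta<1/2$. For shape $\beta\ge1/2$, (1.3) fails already at fixed load [AKS, JM]. We call (R) with $\alpha<2$ the *stable case*, and everything else the *Gaussian case*.

Let $U(x)=\mathbb E[B^2;B\le x]$. Since $U(x)/x$ is regularly varying with negative index, we can choose $\ell=\ell(\rho)\to\infty$ with $U(\ell)/\ell\sim b\varepsilon$. If $\mathbb EB^2<\infty$, we take $\ell=\sigma^2/\varepsilon$. Define

$$T=\frac{\varepsilon t}{\ell},\qquad \kappa(\theta)=\frac1\varepsilon\Big(\lambda\ell\,\mathbb E[e^{\theta B/\ell}-1;B\le\ell]-\theta\Big).$$

Let $\gamma=-\min\kappa$, and let $\omega$ be the positive zero of $\kappa$. In the Gaussian case $\gamma\to1/2$ and $\omega\to2$ (Section 3). Put

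$$J=\frac{\bar F(\varepsilon t)}{\varepsilon},\qquad G=\frac b\ell\sqrt{\frac2\pi}\,T^{-3/2}e^{-\gamma T},\qquad G'=\frac{2b}{\ell}e^{-\omega T}.$$

In the stable case put $G=G'=0$ instead.

**Theorem 1.** Let $\rho\uparrow1$, and let $t=t(\rho)$ be any function with $T\to\infty$. In class (W) assume also that $tq(\varepsilon t)^2\to0$. Then the following hold.

(a) $\mathbb P(\tau>t)\sim J+G$ and $\mathbb P(M_\tau>\varepsilon t)\sim J+G'$.

(b) Relation (1.1) holds, and $\mathbb P(M_\tau>\varepsilon t\mid\tau>t)=J/(J+G)+o(1)$.

(c) If $J/(J+G)\to\chi$, then the law of $\big(\frac\tau t,\frac{M_\tau}{\varepsilon t},\frac{B_\tau}{\varepsilon t}\big)$ given $\tau>t$ converges to
$$(1-\chi)\,\delta_{(1,0,0)}+\chi\,\mathrm{Law}(\Theta,\Theta,\Theta).$$
In class (R), $\mathbb P(\Theta>y)=y^{-\alpha}$ for $y\ge1$. In class (W), $\Theta=1$.

(d) In class (W), and in class (R) with $\alpha>2$, one may replace $\gamma$ by $1/2$ and $\omega$ by $2$. In particular,
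$$\mathbb P(\tau>t)\sim\frac{\bar F(\varepsilon t)}{\varepsilon}+\sqrt{\frac2\pi}\,\frac{b\sigma}{\varepsilon^2t^{3/2}}\,e^{-\varepsilon^2t/(2\sigma^2)}.$$

**Theorem 2 (exact range).** Let $t^*=t^*(\rho)>0$. Relations (1.1) and (1.2) both hold uniformly in $t\ge t^*$ if and only if, at $t=t^*$,

(i) $T\to\infty$;

(ii) $tq(\varepsilon t)^2\to0$, if $F$ is in class (W);

(iii) $G/J\to0$.

In that case (1.3) also holds uniformly. In class (R), relation (1.1) alone holds uniformly if and only if (i) holds.

**Corollary 3 (critical window).** Assume (R) with $\alpha>2$, so that $T=\varepsilon^2t/\sigma^2$. Put
$$T_0=2(\alpha-2)\Lambda,\qquad T_c=2\log\frac{\sqrt{2/\pi}\;b\,\varepsilon^2}{\sigma^2\,T_0^{3/2}\,\bar F(\sigma^2T_0/\varepsilon)}\sim T_0 .$$
If $T\to\infty$ and $T-T_c\to s\in[-\infty,\infty]$, then each of
$$\mathbb P(M_\tau>\varepsilon t\mid\tau>t),\qquad\frac{\mathbb P(M_\tau>\varepsilon t)}{\mathbb P(\tau>t)},\qquad\frac{\bar F(\varepsilon t)/\varepsilon}{\mathbb P(\tau>t)}$$
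converges to $1/(1+e^{-s/2})$. Relations (1.1)–(1.3) hold uniformly in $t\ge t^*$ if and only if $\varepsilon^2t^*/\sigma^2-T_c\to\infty$.

For standard tails the range of (1.1)–(1.3) is as follows.

| Tail | Range |
|---|---|
| $\bar F\sim cx^{-\alpha}$, $1<\alpha<2$ | $t\gg\varepsilon^{-\alpha/(\alpha-1)}$ |
| $\bar F\sim cx^{-2}$ | begins at $t\sim(4c/b)\,\varepsilon^{-2}\Lambda\log\Lambda$ |
| $\bar F\sim cx^{-\alpha}$, $\alpha>2$ | $\varepsilon^2t/\sigma^2-2(\alpha-2)\Lambda-(2\alpha-3)\log\Lambda\to\infty$ |
| lognormal | $t\gg\varepsilon^{-2}\Lambda^2$ |
| Weibull, $\beta<1/2$ | $t\gg\varepsilon^{-2(1-\beta)/(1-2\beta)}$ |

Kamphorst and Zwart [KZ, §3.1] expected their theorem to hold for $T\ge k(\alpha-1)\Lambda/2$ with any $k>1$. By Corollary 3, this is true exactly when $\alpha\le7/3$.

The last result allows jumps of both signs. We write $\bar\Phi$ for the standard normal tail.

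**Theorem 4 (Wachtel's conjecture).** Let $S_k$ be a random walk whose step $\xi$ has mean $0$ and variance $1$. Assume that $V(x)=\mathbb P(\xi\ge x)$ is regularly varying with index $-\alpha<-2$, and that $\mathbb E[\xi^2;|\xi|>y]=o(1/\log y)$. Let $\nu=\min\{k\ge1:S_k<ak\}$. If $a\downarrow0$ and $a^2n\to\infty$, then
$$\mathbb P(\nu>n)\sim\mathbb E\nu\,\Big[\frac2n\bar\Phi(a\sqrt n)+V(an+\sqrt n)\Big].$$

**Method.** We split busy periods according to their largest jump, as is usual for sums (see [DDS]). If that jump exceeds $\ell$, we remove it together with the sub-busy period it starts, which leaves a size-biased busy period (Section 4). Otherwise we use an exact last-passage identity and exponential tilting (Section 5). Truncated exponents such as $\kappa$ were used for the all-time supremum in [BL, DK].

We use the theorems of Karamata and Potter [BGT] freely. Constants $C,c>0$ may change from line to line and do not depend on $\rho$ or $T$. All estimates are for $\rho$ close to $1$.

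## 3. Rescaling and basic estimates

Let $Z_s=X_{s\ell/\varepsilon}/\ell$. This process decreases at speed $1/\varepsilon$ between jumps, has $\mathbb EZ_1=-1$, and has Lévy measure $\Pi$ with tail
$$\bar\Pi(x)=\lambda\ell\,\bar F(\ell x)/\varepsilon .$$

Let $P_y$ be the law of $y+Z$ stopped at its first zero $\zeta$. Let $H$ be the maximum of this path and $K=\zeta\vee H$. Let $D$ be its largest jump, counting the initial value as a jump. Define
$$\mathbf n=\varepsilon\int\Pi(dy)\,P_y .$$
This is $\lambda\ell$ times the law of the rescaled busy period. The events $\{\tau>t\}$ and $\{M_\tau>\varepsilon t\}$ become $\{\zeta>T\}$ and $\{H>T\}$, and $\bar\Pi(T)=\lambda\ell J$.

A superscript $x\in[1,\infty]$, as in $Z^x$, $P^x_y$, $\mathbf n^x$, means that $\Pi$ is restricted to $(0,x]$. The excursions of $Z^x$ above its running minimum, indexed by the depth $y$ of that minimum, form a Poisson process of intensity $dy\otimes\mathbf n^x$. Jumps larger than $x$ arrive independently of the others, so for any set of paths $\mathcal A$,

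$$\mathbf n(\mathcal A,\,D\le x)=\mathbf n^x\big(e^{-\bar\Pi(x)\zeta};\mathcal A\big). \tag{3.1}$$

The same relation holds between $P_y$ and $P^x_y$ when $y\le x$.

Put $v(x)=\int_{(0,x]}y^2\,\Pi(dy)$ and $m(x)=\int_{(x,\infty)}y\,\Pi(dy)$. Then
$$\kappa_x(\theta):=\log\mathbb Ee^{\theta Z^x_1}=-(1+m(x))\theta+\int_{(0,x]}(e^{\theta y}-1-\theta y)\,\Pi(dy),$$
and $\kappa_1=\kappa$.

By the choice of $\ell$, $v(x)\sim U(\ell x)/U(\ell)$. Karamata's theorem gives $x\,\mathbb E[B;B>x]=O(U(x))$, with $o$ in place of $O$ in the Gaussian case. Potter's bound therefore gives

$$v(x)/x+m(x)\le Cx^{-c}\qquad(x\ge1). \tag{3.2}$$

For fixed $x>0$ we also have

$$\begin{aligned}&v(x)\to1,\quad m(x)\to0&&\text{in the Gaussian case,}\\&v(x)\to x^{2-\alpha},\quad\bar\Pi(x)\to\tfrac{2-\alpha}{\alpha}x^{-\alpha}&&\text{in the stable case.}\end{aligned} \tag{3.3}$$

In the Gaussian case it follows that $\int_{(0,1]}y^3\,\Pi(dy)\to0$, and that $\kappa(\theta)\to\theta^2/2-\theta$ locally uniformly, together with its derivatives. Hence $\gamma\to1/2$, $\omega\to2$, and the minimiser $\theta_*$ of $\kappa$ tends to $1$.

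Doob's inequality for the jumps up to $x$, and a first moment bound for the others, give

$$\mathbb E\sup_{s\le T}|Z_s+s|\le2\sqrt{Tv(x)}+2Tm(x). \tag{3.4}$$

Since $E_y\zeta=y$, we have $\mathbf n(\zeta)=\varepsilon\int y\,\Pi(dy)=\rho$. Thus
$$\mathbf Q(de)=\zeta(e)\,\mathbf n(de)+\varepsilon\,\delta_\emptyset(de)$$
is a probability measure. Here $\emptyset$ is the empty path, for which $K=D=0$.

**Lemma 5.**

(a) $\mathbf n^x(K>z)\le1/z$ for $z>0$ and $1\le x\le\infty$.

(b) $\mathbf Q(K>z)\le Cz^{-c}$ for $z\ge1$.

(c) Call $(\theta,r)$ *admissible for $x$* if $0<\theta/2\le r\le\theta$ and $\kappa_x(\theta)\le-r$. For such a pair,
$$P^x_y(K>z)\le e^{\theta y-rz},\qquad\mathbf n^x(K>z)\le\frac{2r}{e^{rz}-1}.$$

(d) For some constant $c_0>0$, the pair $(c_0/x,\,c_0/(2x))$ is admissible for every finite $x\ge1$. In particular, $\mathbf n^1(K;K>T)\le Ce^{-cT}$ for $T\ge1$.

*Proof.* (a) The process $y+Z^x_s+s$, stopped at $\zeta$, is a nonnegative supermartingale. It exceeds $z$ on $\{K>z\}$, so $P_y^x(K>z)\le y/z$. Integrate over $y$.

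(b) Let $f(u)=e^{-u}-1+u$ and $0<r\le1$. We have $E_ye^{-r\zeta}=e^{-\phi y}$, where $\phi>0$ solves
$$r=\kappa_\infty(-\phi)=\phi+\int f(\phi y)\,\Pi(dy).$$
Thus $\phi\le r$, and by (3.2),
$$\mathbf n(f(r\zeta))=\varepsilon\int\big(f(\phi y)+(r-\phi)y\big)\Pi(dy)=r-\phi\le\int f(ry)\,\Pi(dy)\le Cr^{1+c}.$$
Since $f(u)\ge u/e$ for $u\ge1$, this gives $\mathbf Q(\zeta>1/r)\le Cr^c$. Finally use (a) in the bound $\mathbf Q(K>z)\le\mathbf Q(\zeta>\sqrt z)+\sqrt z\,\mathbf n(K>z)$.

(c) The process $\exp\{\theta(y+Z^x_s)+rs\}$, stopped at $\zeta$, is a supermartingale. It is at least $1$, and it exceeds $e^{rz}$ on $\{K>z\}$. This gives the first bound. Subtracting $1$ from the supermartingale gives $P^x_y(K>z)\le(e^{\theta y}-1)/(e^{rz}-1)$. The second bound follows because
$$\varepsilon\int_{(0,x]}(e^{\theta y}-1)\,\Pi(dy)=\theta+\varepsilon\kappa_x(\theta)\le2r.$$

(d) For $0<\theta\le1/x$ we have $\kappa_x(\theta)\le-\theta+\theta^2v(x)$, and $v(x)\le Cx$. The last claim follows from (c). ∎

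## 4. Busy periods with a large jump

Given paths $e,e'$ and a time $s$, let $e\oplus_se'$ be the path that follows $e$ until time $s$, then follows $e_s+e'$ until $e'$ ends, and then follows the rest of $e$. Put $\emptyset\oplus_0e'=e'$. For measurable $f\ge0$,

$$\int\mathbf n(de)\sum_{s\text{ jump time of }e}f(e,s)=\int\Pi(dx)\int\mathbf Q(de)\int P_x(de')\;\mathbb Ef(e\oplus_Se',S), \tag{4.1}$$

where $S$ is uniform on $[0,\zeta(e)]$.

To see this, note that the initial jump gives the term $\varepsilon\delta_\emptyset$ of $\mathbf Q$. For the later jumps, use the compensation formula with intensity $ds\,\Pi(dx)$. After a jump of size $x$, the path returns exactly to its previous level, since it has no negative jumps. By the strong Markov property, the piece in between has law $P_x$, and the path then continues as if the jump had not occurred. Integration over $s$ gives the factor $\zeta$ in $\mathbf Q$.

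The combined path has length $\zeta+\zeta'$ and height at most $H+H'$, where primes refer to $e'$. Taking $s$ to be a time of the largest jump, we obtain for every interval $I$

$$\mathbf n(D\in I)\le\Pi(I),\qquad\mathbf n(\zeta\le T,D\in I)\le\int_IP_x(\zeta\le T)\,\Pi(dx), \tag{4.2}$$

$$\mathbf n(K>T,D\in I)\le\int_Ip(x)\,\Pi(dx), \tag{4.3}$$

where
$$p(x)=(\mathbf Q\otimes P_x)(K+K'>T,\ D\vee D'\le x).$$

In class (W), write $R(x)=g(\ell x)$ and $h=R'$. Then $Th(T)^2=\sigma^2tq(\varepsilon t)^2$. Since $\ell\to\infty$, regular variation gives, uniformly in $1\le x\le T$,

$$\frac{\bar\Pi(x)}{\bar\Pi(T)}\sim e^{R(T)-R(x)},\qquad h(x)\le\frac{R(x)}{2x},\qquad\frac{h(T)}2\le h(x)\le2h(T)\Big(\frac Tx\Big)^{5/4}. \tag{4.4}$$

In particular, $R(T)-R(1)\le Ch(T)T^{5/4}$. So under the hypotheses of Theorem 1,

$$\bar\Pi(1)\le\bar\Pi(T)\,e^{o(T)}. \tag{4.5}$$

In class (R), (4.5) follows from Potter's bound.

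**Lemma 6.** Under the hypotheses of Theorem 1, $p(x)\le C\big(\bar\Pi(T)/\bar\Pi(x)\big)^{5/4}$ for $1\le x<T$.

*Proof.* Let $(\theta,r)$ be admissible for $x$, and let $\eta=15/16$. By (3.1) and Lemma 5(c),
$$E_x[e^{\eta rK};D\le x]\le Ce^{\eta\theta x}.$$
Splitting according to $j<rK\le j+1$, and using $\zeta\le K$, we also get
$$\mathbf Q(e^{\eta rK};D\le x)\le e+\sum_{j\ge1}\frac{j+1}{r}\,e^{\eta(j+1)}\frac{2r}{e^j-1}\le C.$$
Hence

$$p(x)\le C\exp\{-\tfrac{15}{16}(rT-\theta x)\}. \tag{4.6}$$

In class (R), the pair from Lemma 5(d) gives $p(x)\le Ce^{-cT/x}$. Since $\bar\Pi(x)/\bar\Pi(T)\le C(T/x)^{\alpha+1}$, the claim follows.

In class (W), put
$$\Delta=R(T)-R(x),\qquad\theta=\frac{3\Delta}{2(T-x)}.$$
Fix $y_0$ such that, on $[y_0,\infty)$, $g$ is positive and increasing and $g(y)/y$ is decreasing. By (4.4), $\theta\le\frac34R(x)/x$. Therefore $\theta y\le\frac34g(\ell y\vee y_0)$ for $y\le x$, and
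$$\int_{(0,x]}y^2e^{\theta y}\,\Pi(dy)\le\frac{1}{b\sigma^2}\,\mathbb E\big[B^2e^{\frac34g(B\vee y_0)}\big]=:C_1.$$
This constant is finite because $\bar F\sim e^{-g}$ and $g(y)/\log y\to\infty$. Thus $\kappa_x(\theta)\le-r$ with $r=\theta-C_1\theta^2$.

Now use (4.4) and $Th(T)^2\to0$.

- If $x\ge T/2$, then $\theta\le Ch(T)$. So $\theta\to0$ and $T\theta^2\to0$.
- If $x<T/2$, then $\theta\le3\Delta/T\le Ch(T)T^{1/4}\to0$. So $T\theta^2\le3\theta\Delta=o(\Delta)$.

Both estimates are uniform in $x$. Hence $(\theta,r)$ is admissible, and
$$rT-\theta x=\tfrac32\Delta-C_1T\theta^2\ge\tfrac43\Delta-1.$$
By (4.6), $p(x)\le Ce^{-5\Delta/4}$. ∎

**Proposition 7.** Under the hypotheses of Theorem 1, $\mathbf n(D>T)\sim\bar\Pi(T)$ and
$$\mathbf n(D>T,\ \zeta\le T)+\mathbf n(1<D\le T,\ K>T)=o(\bar\Pi(T)).$$

*Proof.* Choose $w\to\infty$ with $w=o(T)$ such that
$$\bar\Pi(T-w)\sim\bar\Pi(T+w),\qquad\mathbb P\Big(\sup_{s\le T}|Z_s+s|\ge w/2\Big)\to0.$$
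In class (R), take $w=T/\log T$ and use (3.2) and (3.4) with $x=T$. In class (W), take $\sqrt T\ll w\ll1/h(T)$ and use (3.4) with $x=\infty$, where $v(\infty)=\rho$. In this class $w=o(T)$ because $Th(T)\to\infty$.

By (4.2), the paths with $T-w<D\le T+w$ have mass $o(\bar\Pi(T))$. For $x>T+w$ we have $P_x(\zeta\le T)\to0$ uniformly. So (4.2) gives $\mathbf n(D>T,\zeta\le T)=o(\bar\Pi(T))$.

For $x\le T-w$ we have $P_x(K>x+w/2)\to0$ uniformly. Also $\mathbf Q(K>w/2)\to0$ by Lemma 5(b). Hence $\sup_{1\le x\le T-w}p(x)\to0$. Write $p=p^{1/10}p^{9/10}$ and apply Lemma 6 to the second factor. Since $\bar\Pi(x-)\le C\bar\Pi(x)$ for $x\ge1$,
$$\int_{(1,T-w]}p(x)\,\Pi(dx)\le o(1)\,\bar\Pi(T)^{9/8}\int_{\bar\Pi(T)}^\infty u^{-9/8}\,du=o(\bar\Pi(T)).$$
By (4.3), $\mathbf n(1<D\le T,K>T)=o(\bar\Pi(T))$.

It remains to estimate $u=\mathbf n(D>T)$. By (4.2), $u\le\bar\Pi(T)\le m(T)/T$. The Poisson structure of the excursions gives $P_y(D>T)=1-e^{-uy}$ for $y\le T$. Therefore
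$$u/\varepsilon=\bar\Pi(T)+\int_{(0,T]}(1-e^{-uy})\,\Pi(dy),$$
which is Boxma's equation [Bo]. Rearranging and using (3.2),
$$\bar\Pi(T)=\kappa_T(-u)\le u\big(1+m(T)+uv(T)\big)=(1+o(1))u.\qquad∎$$

## 5. Busy periods without a large jump

The following identity is a consequence of Takács's formula for the busy period.

**Lemma 8.** In any stable M/G/1 queue, for $t\ge0$,
$$\lambda(1-\rho)\,\mathbb E[\tau;\tau>t]=\mathbb P\Big(\sup_{s\ge t}X_s>0\Big).$$

*Proof.* Takács's formula [Ta] states that
$$\mathbb P(\tau\in ds)=\sum_{k\ge1}e^{-\lambda s}\frac{(\lambda s)^{k-1}}{k!}F^{*k}(ds).$$
A time $s>0$ is a zero of $X$ exactly when, for some $k\ge1$, $s=B_1+\dots+B_k$ and $N_s=k$. So the expected number of zeros in $ds$ is $\lambda s\,\mathbb P(\tau\in ds)$.

Almost surely no zero is a jump time. Hence there is a zero after $t$ exactly when $\sup_{s\ge t}X_s>0$. Each zero is followed by another with probability $\mathbb P(\sup X>0)=\rho$. The expected number of zeros after $t$ therefore also equals $\mathbb P(\sup_{s\ge t}X_s>0)/(1-\rho)$. ∎

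**Proposition 9.** In the Gaussian case, if $\rho\uparrow1$ and $T\to\infty$, then:

(a) $\mathbf n^1(\zeta>T)\sim\sqrt{2/\pi}\,T^{-3/2}e^{-\gamma T}$;

(b) $\mathbf n^1(H>T)\sim2e^{-\omega T}$;

(c) $\mathbf n^1(H>T,\zeta\le T)=o(e^{-\omega T})$;

(d) $\mathbf n^1(\zeta>T,H>\delta T)=o(\mathbf n^1(\zeta>T))$ for each fixed $\delta>0$.

*Proof.* Write $Y=Z^1$. Let $M$ be independent of $Y$ and distributed as $\sup Y$. Since $e^{\omega Y}$ is a martingale, $\mathbb P(M>y)\le e^{-\omega y}$.

(a) Apply Lemma 8 to the queue from which the jobs larger than $\ell$ are deleted. Its load is $1-\varepsilon(1+m(1))$, so

$$(1+m(1))\,\mathbf n^1(\zeta;\zeta>T)=\mathbb P(Y_T+M>0). \tag{5.1}$$

Let $\tilde{\mathbb P}$ be the measure with density process $e^{\theta_*Y_s+\gamma s}$. Under it, $Y_T$ has mean $0$ and variance $\kappa''(\theta_*)T\sim T$. The Lévy measure of $Y$ under $\tilde{\mathbb P}$ has third moment $\kappa'''(\theta_*)\to0$.

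Apply the Berry–Esseen inequality to $k$ equal time increments, and let $k\to\infty$ with $\rho$ and $T$ fixed. Since $k\,\tilde{\mathbb E}|Y_{T/k}|^3\to T\kappa'''(\theta_*)$, the Kolmogorov distance between $Y_T$ and the matching normal law is at most $C\kappa'''(\theta_*)T^{-1/2}=o(T^{-1/2})$.

For $y\ge0$,
$$\mathbb P(Y_T+y>0)=e^{-\gamma T+\theta_*y}\,\tilde{\mathbb E}\big[e^{-\theta_*(Y_T+y)};Y_T+y>0\big].$$
As a function of $Y_T$, the integrand has total variation $2$. So replacing $Y_T$ by the normal variable changes the expectation by $o(T^{-1/2})$. The expectation is therefore $O(T^{-1/2})$ uniformly in $y$, and it is asymptotic to $(2\pi T)^{-1/2}$ uniformly for bounded $y$.

The variables $e^{\theta_*M}$ are uniformly integrable, because $\theta_*\to1$ and $\omega\to2$. The Pollaczek–Khinchine formula gives $\mathbb Ee^{\theta_*M}=(1+m(1))\theta_*/\gamma\to2$. Thus (5.1) yields
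$$\mathbf n^1(\zeta;\zeta>T)\sim\sqrt{2/\pi}\,T^{-1/2}e^{-\gamma T}.$$
The same relation at $T+\sqrt T$ shows that lengths above $T+\sqrt T$ contribute negligibly. Dividing by $T$ proves (a).

(b) By the Pollaczek–Khinchine formula, $M$ is the final position of a terminating renewal process with defective step density $k(y)=\varepsilon\Pi((y,1])$ on $(0,1)$. The equation $\kappa(\omega)=0$ says that $e^{\omega y}k(y)$ is a probability density. Let $O_x$ be the overshoot over $x$ of the renewal process with this density. Then
$$\mathbb P(M>x)=e^{-\omega x}\,\mathbb Ee^{-\omega O_x}.$$
Lorden's inequality [Lo] bounds $\mathbb EO_x$ by the ratio of the second to the first moment of a step. So
$$\sup_x\mathbb EO_x\le\frac{C}{v(1)}\int_{(0,1]}y^3\,\Pi(dy)\to0,$$
and $\mathbb P(M>x)\sim e^{-\omega x}$ uniformly in $x$. By the Poisson structure of the excursions, whenever $x\to\infty$,
$$\int_x^\infty\mathbf n^1(H>y)\,dy=-\log\mathbb P(M\le x)\sim e^{-\omega x}.$$
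Use this at $x=T$ and $x=T\pm\delta$ for fixed $\delta>0$. The integrand is monotone, so
$$\frac{1-e^{-2\delta}}\delta+o(1)\le e^{\omega T}\mathbf n^1(H>T)\le\frac{e^{2\delta}-1}\delta+o(1).$$
Let $\delta\downarrow0$.

(c) Let $r=8/5$. Both $\kappa(3)$ and $\kappa(-1)$ tend to $3/2<r$. So $e^{3Y_s-rs}$ and $e^{-Y_s-rs}$ are supermartingales.

The paths that pass level $1$ have mass at most $1$ by Lemma 5(a), and they pass it at a height at most $2$. On $\{H>T\}$ they then rise by more than $T-2$, and afterwards fall by more than $T$. The strong Markov property and optional stopping give
$$\mathbf n^1(e^{-r\zeta};H>T)\le e^{-3(T-2)}e^{-T}.$$
Hence $\mathbf n^1(H>T,\zeta\le T)\le e^{6-12T/5}$. This proves (c), since $\omega\to2$.

(d) Stop the path at time $1$ or when it first exceeds level $1$, whichever comes first. The paths still alive have mass at most $1$ by Lemma 5(a), and height at most $2$. By the strong Markov property and the change of measure,
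$$\begin{aligned}\mathbf n^1(\zeta>T,H>\delta T)&\le\mathbb P(Y_{T-1}>-2,\ \sup Y>\delta T-2)\\&\le Ce^{-\gamma T}\Big[\tilde{\mathbb P}\Big(\sup_{s\le T-1}Y_s>\tfrac{\delta T}2\Big)+\mathbb P\big(M>\tfrac{\delta T}2-2\big)\Big].\end{aligned}$$
Doob's inequality for $e^{\delta Y/2}$ bounds the first term in brackets by $\exp\{-(\delta^2/8+o(1))T\}$. The second is at most $Ce^{-\omega\delta T/2}$. Compare with (a). ∎

## 6. Proofs of the results for the queue

### Proof of Theorem 1

Let $\mathcal A\subset\{K>T\}$. By (3.1), Lemma 5(d) and (4.5),
$$0\le\mathbf n^1(\mathcal A)-\mathbf n(\mathcal A,D\le1)\le\bar\Pi(1)\,\mathbf n^1(K;K>T)=o(\bar\Pi(T)).$$
With Proposition 7 this gives, uniformly over such $\mathcal A$,

$$\mathbf n(\mathcal A)=\mathbf n^1(\mathcal A)+\mathbf n(\mathcal A,D>T)+o(\bar\Pi(T)). \tag{6.1}$$

In the stable case the first term is $o(\bar\Pi(T))$, by Lemma 5(d), (4.5) and $\bar\Pi(1)\ge c$.

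**(a) and (b).** Take $\mathcal A$ to be $\{\zeta>T\}$, then $\{H>T\}$, and then their intersection. Since $H\ge D$, Proposition 7 gives $\mathbf n(\mathcal A,D>T)\sim\bar\Pi(T)$ each time. Apply Proposition 9 and divide by $\lambda\ell\sim\ell/b$. This proves (a), and also
$$\mathbb P(\tau>t,\ M_\tau>\varepsilon t)\sim J+G'.$$
In the Gaussian case $G'=o(G)$, so (b) follows.

**(c).** By (6.1) and Proposition 7, the conditional law is asymptotically a mixture of $\mathbf n^1(\,\cdot\mid\zeta>T)$ and $\mathbf n(\,\cdot\mid D>T)$, with weights $1-\chi$ and $\chi$.

The first law matters only in the Gaussian case. Under it, $(\zeta,H,D)/T\to(1,0,0)$ by Proposition 9(a) and (d).

For the second law, apply Proposition 7 at $yT$ for fixed $y\ge1$. Inside $\{D>T\}$, the events $\{\zeta>yT\}$, $\{H>yT\}$ and $\{D>yT\}$ agree up to mass $o(\bar\Pi(T))$. Their conditional probability is $\bar\Pi(yT)/\bar\Pi(T)+o(1)$. For $y>1$ this tends to $\mathbb P(\Theta>y)$.

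**(d).** Choose $\delta\in(0,1]$ with $\mathbb EB^{2+\delta}<\infty$. Then $v(\infty)=1-\varepsilon$ and $\int y^{2+\delta}\,\Pi(dy)=O(\varepsilon^\delta)$. So $\kappa(\theta)=\theta^2/2-\theta+O(\varepsilon^\delta)$ on $[0,3]$, and
$$\gamma=\tfrac12+O(\varepsilon^\delta),\qquad\omega=2+O(\varepsilon^\delta).$$
If $T\le\varepsilon^{-\delta/2}$, the replacement changes $G$ and $G'$ by factors $1+o(1)$.

If $T>\varepsilon^{-\delta/2}$, then $\ell\le CT^{2/\delta}$, and we claim that $\bar\Pi(T)\ge e^{-o(T)}$. This is clear in class (R). In class (W), the function $g(x)/(xq(x))$ is slowly varying, so $R(T)\le T^{1+o(1)}h(T)=o(T)$. Thus $G$ and $G'$ are $o(J)$, both before and after the replacement. ∎

### Proof of Theorem 2

Let $T^*=\varepsilon t^*/\ell$.

**Sufficiency.** Conditions (i)–(iii) pass from $t^*$ to every function $t(\rho)\ge t^*(\rho)$. For (ii), this is because $xq(x)^2$ is regularly varying with negative index. For (iii), it is because
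$$\bar\Pi(T^*)/\bar\Pi(T)\le Ce^{(T-T^*)/4}.$$
This bound follows from Potter's theorem in class (R), and from $\sup_{y\ge T^*}h(y)\to0$ in class (W).

Theorem 1 now gives (1.1)–(1.3) along every such function, which is uniform convergence. In class (R), it gives (1.1) under (i) alone.

**Necessity of (i).** Suppose that $T^*\le A$ along a subsequence, where $A$ is a constant. We show that (1.1) fails at $T=A$.

By (3.2) and (3.3), $Z_{A/2}$ converges in law to a normal variable or to a stable variable of index $\alpha\in(1,2)$. Both have an everywhere positive density. By (3.4), there is then a constant $L$ such that the event
$$\Big\{A<Z_{A/2}<A+1,\ \inf_{s\le A/2}Z_s>-L\Big\}$$
has probability at least $c$. So does the independent event $\{Z_A-Z_{A/2}<-L-A-1\}$.

When both occur, the excursion straddling time $A/2$ starts at depth less than $L$, has height above $A$, and has length at most $A$. The expected number of such excursions is $L\,\mathbf n(H>A,\zeta\le A)$, so this mass is bounded away from $0$. Since $\mathbf n(H>A)\le1/A$, relation (1.1) fails.

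**Necessity of (ii).** In class (W), suppose that $T=T^*\to\infty$ and $\sqrt T\,h(T)\ge c$ along a subsequence. Consider the first jump that takes the path above $T-\sqrt T$.

Let $z\in[0,T-\sqrt T]$ be the gap to that level just before the jump. For the initial jump, $z=T-\sqrt T$. By the compensation formula, given $z$ the jump has law $\Pi$ conditioned on $(z,\infty)$. By (4.4), the overshoot exceeds $\sqrt T/2$ with conditional probability at most
$$\frac{\bar\Pi(z+\sqrt T/2)}{\bar\Pi(z+1)}\le(1+o(1))\exp\{-(\sqrt T/2-1)h(T)/2\}\le1-c.$$
So with conditional probability at least $c$, the path lands at some $y\in(T-\sqrt T,\ T-\sqrt T/2]$.

Let $\bar Z=\sup Z$. By the Pollaczek–Khinchine formula, $\mathbb E\bar Z=v(\infty)/2\le1/2$. Hence $P_y(H>T)\le\mathbb P(\bar Z>\sqrt T/2)\to0$.

By time reversal, $Z_T-\inf_{s\le T}Z_s$ is stochastically at most $\bar Z$. Therefore
$$P_y(\zeta>T)\ge\mathbb P(Z_T+T>2\sqrt T)-\mathbb P(\bar Z>\sqrt T)\to\bar\Phi(2).$$
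The central limit theorem applies here because $v(\infty)\to1$ and $\int y^3\,\Pi(dy)\to0$. It follows that
$$\mathbf n(\zeta>T,H\le T)\ge c\,\mathbf n(H>T-\sqrt T)\ge c\,\mathbf n(\zeta>T,H>T),$$
so (1.2) fails.

**Necessity of (iii).** Given (i) and (ii), this follows from Theorem 1(b). ∎

### Proof of Corollary 3 and of the table

By Theorem 1(d) we may take $\gamma=1/2$. Then
$$\frac JG=e^{(T-T_c)/2}\Big(\frac T{T_0}\Big)^{3/2}\frac{\bar F(\ell T)}{\bar F(\ell T_0)}.$$
Regular variation gives $T_c\sim T_0\to\infty$. For $T\ge1$, Potter's bound shows that the logarithm of the product of the last two factors is
$$O(|\log(T/T_c)|)+o(1)=o(|T-T_c|+1).$$
Hence $\log(J/G)=(\frac12+o(1))(T-T_c)+o(1)$. The corollary follows from Theorems 1 and 2.

The rows of the table follow by substitution.

1. For $1<\alpha<2$ we have $\ell\asymp\varepsilon^{-1/(\alpha-1)}$, and only (i) is required.
2. For $\alpha=2$ we have $\ell\sim2c\Lambda/(b\varepsilon)$ and $G/J\asymp\Lambda T^{1/2}e^{-\gamma T}$. The transition is at $T\sim2\log\Lambda$.
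3. For $\alpha>2$ we have $T_c=2(\alpha-2)\Lambda+(2\alpha-3)\log\Lambda+O(1)$.
4. For lognormal tails, $Th(T)^2\asymp\log^2(\ell T)/T$. For Weibull tails, $tq(\varepsilon t)^2\asymp t^{2\beta-1}\varepsilon^{2\beta-2}$. In both cases (i) and (ii) give the stated range and imply $R(T)=o(T)$, hence (iii). ∎

## 7. Proof of Theorem 4

The notation in this section is independent of Sections 3–6, and constants do not depend on $a$.

For a nonnegative sequence $c=(c_k)_{k\ge1}$ with $\sum c_k/k<\infty$, let $\mathrm{CP}(c)$ be the compound Poisson law with generating function $\exp\sum_k(z^k-1)c_k/k$.

The next lemma is a uniform version of a principle of Embrechts and Hawkes [EH]. Its proof starts from the recursion used in [Wa].

**Lemma 10.** Let $N=N(a)\to\infty$, and let $c_k=c_k(a)\ge0$ satisfy:

1. $\sup_kc_k\le Cc_N$ and $0<c_N\le C$;
2. $C^{-1}(n/m)^{-C}\le c_n/c_m\le C(n/m)^{-1/2}$ for $n\ge m\ge N$;
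3. $c_m\sim c_n$ whenever $n/N\to\infty$ and $m\sim n$.

Then $r=\mathrm{CP}(c)$ satisfies $r_n\le Cc_n/n$ for all $n\ge N$, and $r_n\sim c_n/n$ whenever $n/N\to\infty$.

*Proof.* Conditions 1 and 2 give, for $n\ge N$,

$$\frac1n\sum_{k\le n}c_k+\sum_{k>n}\frac{c_k}k\le C(N/n)^{1/2}. \tag{7.1}$$

The left side bounds $\sum_{j>n}r_j$: use Markov's inequality for the Poisson jumps up to $n$ and a union bound for the others. So $r$ is tight on the scale $N$.

Differentiating the generating function gives
$$nr_n=\sum_{0\le j\le n/2}r_jc_{n-j}+\sum_{n/2<j<n}r_jc_{n-j}.$$
Let $n\ge2N$ and $Q_n=\max_{N\le j<n}jr_j/c_j$. The first sum is at most $Cc_n$. By condition 2 and (7.1), the second is at most $CQ_nc_n(N/n)^{1/2}$.

Choose a constant $A\ge2$ so that this last bound is at most $Q_nc_n/2$ for $n\ge AN$. For $N\le n\le AN$ we have $nr_n\le\sup_kc_k\le Cc_n$. For larger $n$ we have $Q_{n+1}\le\max(Q_n,\,C+Q_n/2)$. By induction $Q_n$ is uniformly bounded.

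If $n/N\to\infty$, the second sum is therefore $o(c_n)$. The first sum is asymptotic to $c_n$, by tightness and conditions 2 and 3. ∎

Let $u_k=\mathbb P(S_k\ge ak)$ and $N=\lceil a^{-2}\rceil$. We use two known facts, both also quoted in [Wa].

- The Sparre Andersen–Spitzer identity states that $\sum_{n\ge0}z^n\mathbb P(\nu>n)=\exp\sum_{k\ge1}z^ku_k/k$. Thus $p_n=\mathbb P(\nu>n)/\mathbb E\nu$ is the law $\mathrm{CP}(u)$.
- The Nagaev–Rozovskii theorem [Ro] states that, under the hypotheses of Theorem 4, $\mathbb P(S_k\ge x)\sim\bar\Phi(x/\sqrt k)+kV(x)$ as $k\to\infty$, uniformly in $x\ge\sqrt k$.

Write $u_k=g_k+h_k$ as follows. For $k<N$, put $h_k=0$. For $k\ge N$, split $u_k$ in proportion to the two terms in the second fact. Then, uniformly in $k\ge N$,
$$g_k\sim\bar\Phi(a\sqrt k),\qquad h_k\sim kV(ak).$$
Moreover $p=p^g*p^h$, where $p^g=\mathrm{CP}(g)$ and $p^h=\mathrm{CP}(h)$.

**The Gaussian factor.** Put $\tilde g_k=e^{a^2k/2}g_k$. This sequence satisfies the conditions of Lemma 10, because $e^{s/2}\bar\Phi(\sqrt s)\sim(2\pi s)^{-1/2}$ as $s\to\infty$. Comparing generating functions,
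$$p^g_n=E_a\,e^{-a^2n/2}\,\mathrm{CP}(\tilde g)_n,\qquad\log E_a=\sum_k(e^{a^2k/2}-1)\frac{g_k}k.$$
The summand is at most $Ca^2\min\{1,(a^2k)^{-3/2}\}$. By the central limit theorem and dominated convergence,
$$\log E_a\to\int_0^\infty(e^{s/2}-1)\bar\Phi(\sqrt s)\frac{ds}s=-\frac2\pi\int_0^{\pi/2}\log\cos\varphi\,d\varphi=\log2.$$
The middle equality follows from Frullani's integral and Craig's formula $\bar\Phi(\sqrt s)=\frac1\pi\int_0^{\pi/2}e^{-s/(2\sin^2\varphi)}d\varphi$. Therefore

$$p^g_n\sim\frac2n\bar\Phi(a\sqrt n)\quad(a^2n\to\infty),\qquad\sum_{j>y}p^g_j\le Ce^{-a^2y/2}\quad(y\ge0). \tag{7.2}$$

**The heavy factor.** By regular variation, $h$ also satisfies the conditions of Lemma 10, and $h_N\to0$ because $\alpha>2$. Since $\sum h_k/k\le Ch_N$, we have $p^h_0\to1$. Also $p_k^h=0$ for $0<k<N$. The lemma gives $p^h_k\le CV(aN)$ for all $k\ge N$, and $p^h_k\sim V(ak)$ when $a^2k\to\infty$.

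**The convolution.** Let $T=a^2n\to\infty$, and write
$$p_n=p^h_0\,p^g_n+\sum_{j\le n-N}p^g_j\,p^h_{n-j}.$$
The first term is asymptotic to $\frac2n\bar\Phi(a\sqrt n)$. By (7.2), the indices $j\le n/\sqrt T$ carry $p^g$-mass $1-o(1)$, so they contribute $(1+o(1))V(an)$. The remaining indices contribute at most
$$CV(aN)e^{-\sqrt T/2}\le CT^{\alpha+1}e^{-\sqrt T/2}\,V(an)=o(V(an)).$$
Finally, $V(an)\sim V(an+\sqrt n)$ because $a\sqrt n\to\infty$. This proves Theorem 4. ∎
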